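\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\begin{document}
\title{\Large\bf Random lists and the refined list version\\ of Hadwiger's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda=\{k_1,\ldots,k_q\}$ be a multiset of positive integers. A graph is
$\lambda$-choosable if it can be coloured from its lists whenever the colours fall into
$q$ classes and every list has at least $k_i$ colours in the $i$th class. Gu, Jiang, Wood
and Zhu proved that if $q$ and $\varepsilon$ are fixed, $t$ is large, and
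$k_1+\dots+k_q\le(2-\varepsilon)t$, then some $K_t$-minor-free graph is not
$\lambda$-choosable. Their proof rests on a random graph of Steiner. We give a short
self-contained proof in which the lists are random and the graph is read off from the
lists. It uses one union bound, and needs no concentration inequality, no padding of lists
and no clique-sum lemma. It also allows $q$ to grow linearly with $t$. We add direct
proofs of the results of the same authors on partitions of $t-1$ and on $(a,b)$-list
colouring.
\end{abstract}

\section{Introduction}

A graph $G$ has a \emph{$K_t$-minor} if it contains $t$ disjoint non-empty vertex sets,
called \emph{branch sets}, such that each induces a connected subgraph and every two are
joined by an edge. Otherwise $G$ is \emph{$K_t$-minor-free}. The study of colourings of
these graphs goes back to Hadwiger~\cite{Had}.

\begin{conjecture}[Hadwiger's Conjecture]
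A graph with no $K_t$-minor has chromatic number less than $t$.
\end{conjecture}

The conjecture holds for $t\le6$. In 2026, OpenAI~\cite{OA1} announced counterexamples for
large $t$, while Norin and Steiner showed that $O(t)$ colours always suffice. Postle and
Wood~\cite{PW} give an account of these developments.

A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colours, and an
\emph{$L$-colouring} is a proper colouring that colours each $v$ from $L(v)$. A graph is
\emph{$k$-choosable} if it has an $L$-colouring whenever all lists have size at least $k$.
Kawarabayashi and Mohar~\cite{KM} conjectured that $K_t$-minor-free graphs are
$Ct$-choosable for an absolute constant $C$, and this has now been proved
\cite{OA2,GX,PW}. In the other direction, Voigt~\cite{Voi} found a planar graph that is
not $4$-choosable. Bar\'at, Joret and Wood~\cite{BJW} showed that $C\ge\frac43$, and
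Steiner~\cite{Ste} showed that $C\ge2$.

\subsection{$\lambda$-Choosability}

The following notion is due to Zhu~\cite{Zhu}.

\begin{definition}
For a multiset $\lambda=\{k_1,\ldots,k_q\}$ of positive integers, write $|\lambda|=q$ and
$k_\lambda=k_1+\dots+k_q$. A list assignment $L$ is a \emph{$\lambda$-list assignment} if
the colours can be split into classes $C_1,\ldots,C_q$ with $|L(v)\cap C_i|\ge k_i$ for
all $v$ and $i$. A graph is \emph{$\lambda$-choosable} if it has an $L$-colouring for every
such $L$.
\end{definition}

We write $a\star k$ for $k$ copies of $a$. The two extreme cases are
$\{k\}$-choosability, which is $k$-choosability, and $\{1\star k\}$-choosability, which is
$k$-colourability.

\subsection{Results}

Gu, Jiang, Wood and Zhu~\cite[Theorem~5]{GJWZ} extended Steiner's bound to all $\lambda$
with a fixed number of parts. The main purpose of this paper is to give a simpler proof of
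their theorem.

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
Let $\varepsilon\in(0,1)$ and let $q$ be a positive integer. If $t$ is sufficiently large
in terms of $q$ and $\varepsilon$, then for every $\lambda$ with $|\lambda|=q$ and
$k_\lambda\le(2-\varepsilon)t$, some $K_t$-minor-free graph is not $\lambda$-choosable.
\end{restatable}

We obtain it by merging colour classes in the following stronger statement, where the
parts have constant size.

\begin{restatable}{theorem}{thmblocks}
\label{thm:blocks}
For every integer $r\ge2$ and every sufficiently large integer $s$, some
$K_{r(r+2)s}$-minor-free graph is not $\{(r^2-r)\star(2s-1)\}$-choosable.
\end{restatable}

It follows that Theorem~\ref{thm:main} holds as soon as $t\ge C(\varepsilon)\,q$. The proof
in~\cite{GJWZ} applies a lemma of Steiner with an error parameter of order
$\varepsilon/q$, and its threshold is at least exponential in $q$.

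The earlier proof starts from two cliques with a sparse random set of non-edges between
them. Chernoff's inequality bounds the number of non-neighbours of each vertex, and a union
bound excludes large clique minors. Copies of this graph are glued together using the
clique-sum lemma. The lists are then formed by deleting the colours of non-neighbours, and
every colour class is padded with new colours to make up for the deletions.

We go in the opposite order. The lists are sampled first, with exactly the right number of
colours in each class, and a new vertex is joined to a precoloured vertex precisely when
its list contains the colour of that vertex. So there are no degrees to estimate and no
lists to repair. Minors are excluded by a direct count in the final graph.

Several ingredients come from earlier work. Attaching one gadget for each colouring of a
clique is the method of~\cite{BJW}. The use of two cliques and of a union bound over
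families of small disjoint sets is due to Steiner~\cite{Ste}. The form with small sets on
both sides, and the count that extracts such sets from a minor, appear in
Steiner~\cite{Ste2} and in Fischer and Steiner~\cite{FS}. What we add is the sampling of
lists block by block, and the definition of the graph from these lists.

At the other end of the range, where $k_\lambda=t-1$, we reprove
\cite[Theorem~1 and Corollary~2]{GJWZ}.

\begin{restatable}{theorem}{thmtight}
\label{thm:tight}
For each $t\ge5$, some $K_t$-minor-free graph is not $\lambda$-choosable for any partition
$\lambda\ne\{1\star(t-1)\}$ of $t-1$. In particular, it is not
$\{1\star(t-3),2\}$-choosable.
\end{restatable}

The case $t=5$ is due to Kemnitz and Voigt~\cite{KV}, and the proof in~\cite{GJWZ} is an
induction that starts from their result. We treat all $t$ at once with a small planar
gadget, which we verify in full. No novelty is claimed for the gadget, and its use of
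octahedra is a standard device (see~\cite{Gut}). We do not revisit the two further special
families of $\lambda$ in \cite[Theorems~3 and~4]{GJWZ}.

\subsection{Fractional Colouring}

A \emph{$b$-fold colouring} gives each vertex $b$ colours, with no colour shared by adjacent
vertices. A graph is \emph{$(a,b)$-choosable} if it has a $b$-fold colouring from any lists
of size at least $a$. Our construction also yields \cite[Theorem~6]{GJWZ}.

\begin{restatable}{theorem}{thmfold}
\label{thm:fold}
Let $\varepsilon\in(0,1)$. If $t$ is sufficiently large in terms of $\varepsilon$, then for
every positive integer $b$, some $K_t$-minor-free graph is not
$((2-\varepsilon)tb,b)$-choosable.
\end{restatable}

\section{A key lemma}
\label{sec:key}

Given integers $r\ge2$ and $s\ge1$, put
\[
m:=rs,\qquad n:=rm=r^2s,\qquad \ell:=r^2-r,
\]
and write $[n]=\{1,\ldots,n\}$. Let $U$ be a set of colours made up of $2s-1$ disjoint
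\emph{blocks} of size $r^2$. Thus $|U|<2n$.

\begin{lemma}
\label{lem:lists}
If $s$ is sufficiently large in terms of $r$, then there are lists
$L_1,\ldots,L_n\subseteq U$, each with exactly $\ell$ colours in every block, that have the
following property. Whenever $Y_1,\ldots,Y_m\subseteq U$ and $Z_1,\ldots,Z_m\subseteq[n]$
are two families of disjoint non-empty sets of size at most $r$, there are $i,j\in[m]$ such
that
\begin{equation}
\label{eq:miss}
Y_i\cap L_z=\emptyset\quad\text{for all }z\in Z_j.
\end{equation}
\end{lemma}

\begin{proof}
Independently for each $z\in[n]$ and each block $P$, choose uniformly at random the $r$
colours of $P$ that $L_z$ omits.

Fix the two families. Each $Y_i$ meets at most $r$ blocks, and these contain at most $r^3$
colours, so they meet at most $r^3$ of $Y_1,\ldots,Y_m$. Hence we can greedily pick a set
$I\subseteq[m]$ with $|I|\ge m/r^3$ such that no block meets two of the sets $Y_i$,
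$i\in I$.

For $(i,j)\in I\times[m]$, the event~\eqref{eq:miss} depends only on the choices made for
the pairs $(z,P)$ with $z\in Z_j$ and $P\cap Y_i\ne\emptyset$. There are at most $r^2$ such
choices. Each has at most $2^{r^2}$ outcomes, and at least one outcome omits all of
$P\cap Y_i$, because $|Y_i|\le r$. So the event has probability at least $p:=2^{-r^4}$.
Different pairs $(i,j)\in I\times[m]$ involve disjoint sets of choices, so the probability
that none of these events occurs is at most $(1-p)^{|I|m}\le e^{-pm^2/r^3}$.

The two families can be chosen in at most $(m+1)^{|U|+n}\le(m+1)^{3rm}$ ways. The property
therefore fails with probability at most
\[
\exp\bigl(3rm\ln(m+1)-pm^2/r^3\bigr),
\]
which is less than $1$ when $m=rs$ is large.
\end{proof}

Fix such lists, and let $A$ be an $n$-clique. To \emph{attach a clique along} an injection
$c\colon A\to U$ is to add a new $n$-clique $\{v_1,\ldots,v_n\}$ and to
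\[
\text{join $v_z$ to $x\in A$ if and only if $c(x)\in L_z$.}
\]

\begin{lemma}
\label{lem:minor}
If $G$ is obtained from $A$ by attaching any number of cliques, along any injections, then
$G$ is $K_{n+2m}$-minor-free.
\end{lemma}

\begin{proof}
Suppose that $G$ has a $K_{n+2m}$-minor. At least $2m$ branch sets avoid $A$. They are
connected and pairwise adjacent, so they all lie in one attached clique
$B=\{v_1,\ldots,v_n\}$, attached along $c$, say. Likewise, at least $2m$ branch sets avoid
$B$. An edge from one of these to $B$ must start in $A$. Intersecting them with $A$, we
obtain $2m$ disjoint non-empty subsets of $A$, each joined by an edge to each of $2m$
disjoint non-empty subsets of $B$.

Since $|A|=|B|=rm$, at least $m$ of the subsets on each side have size at most $r$. Identify
$x\in A$ with $c(x)$ and $v_z$ with $z$. Then Lemma~\ref{lem:lists} gives one subset on each
side with no edge between them, a contradiction.
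\end{proof}

\section{Proofs of the theorems}

\thmblocks*

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $G$ be obtained from $A$ by attaching a clique $B_c$ along every injection
$c\colon A\to U$. As $n+2m=r(r+2)s$, Lemma~\ref{lem:minor} excludes the required minor. Give
the vertex $v_z$ of each $B_c$ the list $L_z$, and give each vertex of $A$ the list $L_1$.
With the blocks as classes, this is an $\{\ell\star(2s-1)\}$-list assignment.

Suppose that $G$ is properly coloured from these lists, and let $c$ be the colouring of $A$,
which is injective. A vertex of $B_c$ is adjacent to every vertex of $A$ whose colour is in
its list. So the $2n$ vertices of $A\cup B_c$ have distinct colours, contradicting $|U|<2n$.
\end{proof}

\thmmain*

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r:=\lceil12/\varepsilon\rceil$, $\ell:=r^2-r$ and $s:=\lfloor t/(r(r+2))\rfloor$. Take
$t\ge2\ell(q+3)/\varepsilon$, and large enough for Theorem~\ref{thm:blocks} to apply to $r$
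and $s$. Both conditions hold when $t\ge C(\varepsilon)\,q$, for a suitable
$C(\varepsilon)$. The resulting graph is $K_t$-minor-free, and
\begin{equation}
\label{eq:size}
2\ell s>\Bigl(2-\frac{6}{r+2}\Bigr)t-2\ell\ge(2-\varepsilon)t+\ell(q+1).
\end{equation}
Hence, for $\lambda=\{k_1,\ldots,k_q\}$,
\[
\sum_{i=1}^q\lceil k_i/\ell\rceil\le k_\lambda/\ell+q<2s-1.
\]
So the $2s-1$ blocks can be merged into $q$ classes, with at least $\lceil k_i/\ell\rceil$
blocks in the $i$th class. The uncolourable list assignment of Theorem~\ref{thm:blocks} is
then a $\lambda$-list assignment.
\end{proof}

This completes the proof of the main theorem. We turn to the two companion results.

\thmtight*

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We first draw a plane graph $F$. Take a $4$-cycle $wuw'v$, a $5$-cycle $x_1x_2x_3x_4x_5$
inside it, and a vertex $h$ inside the $5$-cycle and adjacent to every $x_i$. Join $w$ to
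$x_1,x_2$, join $u$ to $x_2,x_3,x_4$, join $w'$ to $x_4,x_5$, and join $v$ to $x_5,x_1$.
Draw the edge $uv$ outside the $4$-cycle. Assign pairs of the colours
$\alpha,\beta,\gamma,\delta$ as follows:
\[
\begin{array}{c|ccccccc}
y & w' & x_1 & x_2 & x_3 & x_4 & x_5 & h\\ \hline
S(y) & \alpha\beta & \beta\gamma & \alpha\gamma & \alpha\delta & \alpha\delta
     & \beta\delta & \gamma\delta
\end{array}
\]
Label the corners of the face $ux_2x_3$ by $\alpha,\gamma,\delta$, and the corners of the
face $vx_1x_5$ by $\beta,\gamma,\delta$, in these orders. Inside each of the two faces put a
triangle, and join its three vertices to the three pairs of corners, forming an octahedron.
For each of these six new vertices $y$, let $S(y)$ consist of the labels of the two corners
adjacent to $y$. This defines $F$. Let $Q:=V(F)\setminus\{u,v,w\}$.

\begin{claim}
\label{clm:gadget}
No proper colouring of $F$ gives $u,v,w$ the colours $\alpha,\beta,1$, respectively, and
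gives each $y\in Q$ a colour in $\{1,2\}\cup S(y)$.
\end{claim}

\begin{proof}
In such a colouring, $x_1$ and $x_2$ have the colours $2$ and $\gamma$ in some order. The
vertices $x_3,x_4,x_5$ have colours in $\{1,2,\delta\}$, and $w'$ has colour $1$ or $2$. The
triangle $w'x_4x_5$ forces $x_4$ or $x_5$ to have colour $\delta$, so $h$ has colour $1$.
The path $x_3x_4x_5$ therefore alternates between $2$ and $\delta$. One of its ends is
adjacent to whichever of $x_1,x_2$ has colour $2$, so both ends have colour $\delta$. Now
one of the two labelled faces has its corners coloured by their labels, and only the colours
$1$ and $2$ remain for the triangle inside it, a contradiction.
\end{proof}

Let $K$ be a $(t-1)$-clique whose vertices all have the list
$X:=\{1,\ldots,t-3,\alpha,\beta\}$. For each bijection $c\colon K\to X$, add a copy $Q_c$ of
$Q$ that forms a copy of $F$ with $u=c^{-1}(\alpha)$, $v=c^{-1}(\beta)$ and $w=c^{-1}(1)$.
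Join all of $Q_c$ to the $t-5$ vertices $c^{-1}(3),\ldots,c^{-1}(t-3)$, and give each
$y\in Q_c$ the list $\{1,\ldots,t-3\}\cup S(y)$. Call this graph $G$.

The classes $\{1\},\ldots,\{t-3\},\{\alpha,\beta,\gamma,\delta\}$ show that these lists form
a $\{1\star(t-3),2\}$-list assignment. By merging classes, they form a $\lambda$-list
assignment for every partition $\lambda$ of $t-1$ with a part larger than $1$. A colouring
of $G$ from the lists would restrict to some bijection $c$ on $K$, and its restriction to
$Q_c\cup\{u,v,w\}$ would contradict Claim~\ref{clm:gadget}.

Finally, suppose that $G$ has a $K_t$-minor. Some branch set avoids $K$, and so lies in some
$Q_c$. Let $N:=K\setminus\{c^{-1}(2)\}$, which separates $Q_c$ from the rest of $G$. Every
branch set meets $Q_c\cup N$. Since $N$ is a clique, the intersections of the branch sets
with $Q_c\cup N$ are still connected and pairwise adjacent. Discarding those that contain
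one of $c^{-1}(3),\ldots,c^{-1}(t-3)$ leaves a $K_5$-minor in the planar graph $F$, a
contradiction.
\end{proof}

\thmfold*

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Choose $r$ and $s$ as in the proof of Theorem~\ref{thm:main} with $q=1$, and use the
notation of Section~\ref{sec:key}. Fix one injection $c\colon A\to U$ and a set $W$ of
$2nb-1$ colours. For every $b$-fold colouring $\phi$ of $A$ from $W$, attach a clique
$B_\phi$ along $c$. By Lemma~\ref{lem:minor}, the resulting graph is $K_t$-minor-free.

Give each vertex of $A$ the list $W$. Give each $v\in B_\phi$ the list obtained from $W$ by
deleting $\phi(x)$ for every non-neighbour $x\in A$ of $v$. Each $L_z$ omits
$r(2s-1)\le2m-1$ colours of $U$, so $v$ has at most $2m-1$ such non-neighbours.
By~\eqref{eq:size}, every list has size at least
\[
2nb-1-(2m-1)b\ge2(n-m)b=2\ell sb\ge(2-\varepsilon)tb.
\]
A $b$-fold colouring from these lists would restrict to some $\phi$ on $A$. It would then
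give the $2n$ vertices of $A\cup B_\phi$ pairwise disjoint $b$-subsets of $W$, contradicting
$|W|<2nb$.
\end{proof}

\end{document}
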